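\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\title{Mather discrepancy and the local volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\spec}{\operatorname{Spec}}
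\newcommand{\dv}{\operatorname{div}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\hmld}{\widehat{\operatorname{mld}}}
\newcommand{\ha}{{\widehat a}}
\newcommand{\hk}{{\widehat k}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
We show that the local volume of a klt singularity measures how far the Mather discrepancy can be from the usual one. The ratio of the two log discrepancies is at most an explicit constant divided by the volume, and at least a constant divided by its $n$-th root. Both exponents are optimal. We also give Gorenstein canonical fivefolds of bounded embedding dimension whose minimal log discrepancy is computed only by divisors of arbitrarily large Mather discrepancy.
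\end{abstract}

\maketitle

\section{Introduction}

\noindent
A prime divisor $E$ over a log pair $(X,\Delta)$ of dimension $n$ has two log discrepancies. The usual one, $a(E)$, is used in the minimal model program. The Mather log discrepancy $\ha(E)=\hk_E+1$ is the codimension of the set of arcs attached to $E$ (\cite{DEI}). Ishii \cite{Is} and de Fernex--Docampo \cite{dFD} developed the invariants based on the second one. To apply them to the usual discrepancy, one needs to know how large $\ha(E)$ can be in terms of $a(E)$. For a closed point $x$ of a klt pair we therefore consider
$$\rho(x)=\sup\left\{\frac{\ha(E)}{a(E)}\ \Big|\ E \mbox{ is a prime divisor over $X$ with center } x\right\}.$$

We compare $\rho(x)$ with the local volume $\hvol(x;X,\Delta)$, which was introduced by Li \cite{Li} in the study of K-stability. Put
$$\theta(x)=\hvol(x;X,\Delta)/n^n .$$
This number is $1$ at a non-singular point outside $\Delta$. Our main result is the following:

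\begin{thm}\label{main}
Let $(X,\Delta)$ be a klt pair of dimension $n\geq 2$ and $x\in X$ a closed point. Then
$$\theta(x)^{-1/n}\ \leq\ \rho(x)\ \leq\ 3n^2(n+1)\,\theta(x)^{-1}.$$
Neither of the two exponents can be improved.
\end{thm}

As a consequence, a lower bound for the local volume is equivalent to a condition on the codimensions of contact loci (Theorem \ref{char}).

The first inequality is a form of the inequalities of de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM} and de Fernex--Musta\c{t}\u{a} \cite{dFM}. The new part is the second one. Two earlier results are close to it. Han \cite{Han} proved the sharp inequality $\hvol\leq n^{n-1}\mld$, that is, $n/a(E)\leq\theta(x)^{-1}$ for every $E$ with center $x$. Since $\ha(E)\geq n$ by \cite{Is}, our inequality strengthens this up to the factor $3n^2(n+1)$: the number $n$ is replaced by $\ha(E)$, which may be arbitrarily large. Xu and Zhuang \cite{XZ} proved that K-semistable log Fano cones with volume bounded below form a bounded family. One can expect a non-explicit bound for $\rho$ from their theorem, when the coefficients of $\Delta$ are fixed. Our bound is explicit, linear in $\theta^{-1}$ and independent of the coefficients. Its proof uses neither K-stability nor the boundedness of Fano varieties.

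The motivation comes from Shokurov's conjectures on minimal log discrepancies. After Landi's work \cite{La} on lower semicontinuity, the remaining conjecture needed for the termination of flips is the ascending chain condition. We do not prove that conjecture here. Theorem \ref{main} bounds the Mather discrepancy of the divisors computing the minimal log discrepancy as long as the volume stays away from zero. Example \ref{unbounded} shows that without this assumption there is no such bound, even for the best choice of a computing divisor.

The second section collects the definitions and the results that we quote. In the third section we attach to a divisor $E$ a sequence of spaces of polynomials, and show that these spaces are small when $\ha(E)$ is large. In the fourth section we prove Theorem \ref{main} and give its consequences and the examples.

We work over $\bC$. A klt pair $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier and all log discrepancies are positive. We always assume $n=\dim X\geq2$.

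\section{Preliminaries on Mather discrepancy and local volumes}

\noindent
Let $(X,\Delta)$ be a klt pair, $x\in X$ a closed point and $(R,\fm)$ the local ring at $x$.

\begin{defn}[\cite{DEI}]
Let $E$ be a prime divisor on a resolution $Y\to X$, with center $x$. The {\it Mather discrepancy} of $E$ is
$$\hk_E=\min\{\ord_E(df_1\wedge\cdots\wedge df_n)\mid f_1,\ldots,f_n\in\fm\},$$
where the order is taken as a section of $\wedge^n\Omega_Y$. We put $\ha(E)=\hk_E+1$, and write $a(E)$ for the log discrepancy of $(X,\Delta)$ at $E$. The infima of $\ha(E)$ and of $a(E)$ over all such $E$ are denoted by $\hmld(x;X)$ and $\mld(x;X,\Delta)$.
\end{defn}

\begin{defn}[\cite{Li}]
For a graded sequence $\fc_\bullet$ of $\fm$-primary ideals, put
$$\vol(\fc_\bullet)=\lim_{m\to\infty}\frac{n!\,\ell(R/\fc_m)}{m^n}.$$
For $\fc_m=\{f\in R\mid\ord_Ef\geq m\}$ we write $\vol(E)$. The {\it local volume} is
$$\hvol(x;X,\Delta)=\inf_E\ a(E)^n\vol(E),$$
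where $E$ runs over the prime divisors with center $x$.
\end{defn}

Li's definition allows all real valuations. It gives the same number by (i) below.

\begin{prop}\label{known}
Let $e(\fc)$ denote the multiplicity of an $\fm$-primary ideal $\fc$.
\begin{enumerate}
\item[(i)] {\rm(\cite{Liu})} $\hvol(x;X,\Delta)=\inf_{\fc}\lct(X,\Delta;\fc)^n\,e(\fc)$, the infimum being over the $\fm$-primary ideals.
\item[(ii)] {\rm(\cite[Theorem 3.8]{LM})} The limit $\vol(\fc_\bullet)$ exists and equals $\lim_m e(\fc_m)/m^n$.
\item[(iii)] {\rm(\cite{dFEM})} If $X$ is non-singular at $x$, then $n!\,\ell(R/\fc)\geq (n/\lct(X;\fc))^n$.
\end{enumerate}
\end{prop}

\begin{say}\label{nash}
Assume that $\Delta=0$ and $rK_X$ is Cartier. Let $I_r$ be the ideal such that $I_r\cdot\cO_X(rK_X)$ is the image of $(\wedge^n\Omega_X)^{\otimes r}$. Then
\begin{equation}\label{diff}
\ha(E)-a(E)=\tfrac1r\ord_E(I_r).
\end{equation}
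Let $\pi:X_\infty\to X$ be the projection from the arc space, and let $\cont^{\geq m}(I_r)$ be the set of arcs along which $I_r$ has order at least $m$. By Ishii's formula for the Mather minimal log discrepancy (\cite[Section 3]{Is}), the following are equivalent for a real number $s>0$:
\begin{enumerate}
\item[(a)] $\ha(E)\geq s\cdot\ord_E(I_r)$ for every $E$ with center $x$;
\item[(b)] $\codim\left(\cont^{\geq m}(I_r)\cap\pi^{-1}(x)\right)\geq sm$ for every $m\geq0$.
\end{enumerate}
\end{say}

\section{Spaces of polynomials attached to a divisor}

\noindent
In this section we fix a prime divisor $E$ with center $x$, and write $a=a(E)$ and $\ha=\ha(E)$. We view a general arc attached to $E$ as a section of $X\times\bA^1\to\bA^1$, and expand functions in a small polydisc around this section. The smallness of the polydisc forces the leading terms to be polynomials of controlled degree.

\begin{say}\label{setup}
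Choose a positive integer $q$ with $qa/n\in\bZ$, and define positive integers
\begin{equation}\label{constants}
\eta=\frac{n-1}{n}\,qa,\qquad b=qa+n\eta=nqa .
\end{equation}
We may assume that $X$ is affine. Let $Y\to X$ be a projective log resolution of $(X,\Delta)$ on which $E$ appears. Take a closed point $p\in E$ which lies neither on another exceptional divisor nor on the strict transform of $\Delta$. Let $z_1,\ldots,z_n$ be a regular system of parameters at $p$ with $E=\{z_1=0\}$.

Put $\cX=X\times\bA^1$ and $\Delta_\cX=\Delta\times\bA^1$, and let $t$ be the coordinate of $\bA^1$. Let $w$ be the monomial valuation at $(p,0)\in Y\times\bA^1$ which gives the parameters
$$t,\quad z_1-t^q,\quad z_2,\ \ldots,\ z_n$$
the weights $1,\ q+\eta,\ \eta,\ldots,\eta$. Put
$$y_1=\frac{z_1-t^q}{t^{q+\eta}},\qquad y_i=\frac{z_i}{t^\eta}\quad(i\geq2).$$
The $t$-chart of the weighted blow-up is non-singular. In this chart the exceptional divisor is
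$$F=\{t=0\}=\spec\bC[y_1,\ldots,y_n],$$
and $w=\ord_F$. Near $F$, the function $z_1=t^q(1+t^\eta y_1)$ is $t^q$ times a unit. Hence the log discrepancy of $(\cX,\Delta_\cX)$ at $F$ is
\begin{equation}\label{disc}
(1+q+n\eta)+q(a-1)=b+1 .
\end{equation}
\end{say}

\begin{defn}
Let $S=\cO_{\cX,(x,0)}$ and $\fa_m=\{f\in S\mid w(f)\geq m\}$. Define
$$V_m=\{(f/t^m)|_F\ \mid\ f\in\fa_m\}\subset\bC[y_1,\ldots,y_n].$$
For a space $V$ of polynomials, a point $P\in\bA^n$ and $k\geq0$, let $V(k,P)$ be the subspace of the elements which vanish to order at least $k$ at $P$.
\end{defn}

We have $V_m\simeq\fa_m/\fa_{m+1}$. An element $f\in\fa_m$ is regular at $(p,0)$, and $(f/t^m)|_F$ is obtained from its part of weight $m$. The parameters other than $t$ have weight at least $\eta$. Therefore
\begin{equation}\label{degree}
\deg\phi\leq m/\eta\qquad\mbox{for every }\phi\in V_m .
\end{equation}

First we see that a large Mather discrepancy delays the appearance of coordinates in $V_m$.

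\begin{lem}\label{jac}
If $V_M$ contains $n$ polynomials with non-zero Jacobian determinant, then $q\ha\leq nM$.
\end{lem}

\begin{proof}
Lift the polynomials to $f_1,\ldots,f_n\in\fa_M$, and take differentials relative to $\bA^1$. The form $df_1\wedge\cdots\wedge df_n$ is an $S$-linear combination of forms coming from $\wedge^n\Omega_X$. So it equals $h\,dz_1\wedge\cdots\wedge dz_n$ at $(p,0)$, where $h$ is divisible by $z_1^{\hk_E}$. In particular $w(h)\geq q\hk_E$. We also have
$$dz_1\wedge\cdots\wedge dz_n=t^{q+n\eta}\,dy_1\wedge\cdots\wedge dy_n,$$
$$df_1\wedge\cdots\wedge df_n=t^{nM}J\,dy_1\wedge\cdots\wedge dy_n,$$
where $J|_F$ is the Jacobian determinant of the given polynomials. As $w(J)=0$, we obtain $nM=w(h)+q+n\eta\geq q\ha$.
\end{proof}

Next we use the standard method of separating jets by a vanishing theorem (see \cite{Laz}).

\begin{lem}\label{nadel}
Let $m,k\geq1$, and assume that some $P\in F$ is an isolated point of the common zero set of $V_m(k,P)$. Then there is an integer $M\leq(n+1)m/k$ such that $V_M\to\cO_{F,P}/\fm_{F,P}^2$ is surjective.
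\end{lem}

\begin{proof}
Replace $\cX$ by an affine neighborhood of $(x,0)$ on which lifts to $\fa_m$ of a basis of $V_m(k,P)$ are regular. Let $\fb\subset\cO_\cX$ be generated by these lifts and $t^{m+1}$. Resolving the weighted blow-up outside its $t$-chart, we obtain a projective birational morphism $g:\cY\to\cX$ from a non-singular variety which contains a neighborhood of $F$ in this chart. Write
$$K_\cY+B=g^*(K_\cX+\Delta_\cX).$$
By the choice of $p$ and by (\ref{disc}), we have $B=-bF$ near $P$. We also have $\fb\cO_\cY=t^m\fq$ near $P$, where $\fq$ is generated by $t$ and $V_m(k,P)$. By the assumption, $P$ is an isolated zero of $\fq$.

Take a small rational number $\delta>0$ and put $c=(n+1)/k+\delta$. Define $\beta\in[0,1)$ and $M\in\bZ$ by
$$cm+\beta-b=M+1-\delta .$$
Then $M<(n+1)m/k-b+\delta(m+1)$. Hence $M\leq(n+1)m/k$ if $\delta$ is small.

Let $\mu:\cW\to\cY$ be a log resolution of $B$, $\dv(t)$ and $\fb$, with $\fb\cO_\cW=\cO_\cW(-G)$. Put
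$$L=\lceil K_\cW-\mu^*(K_\cY+B+\beta\dv(t))-cG\rceil,\qquad \cF=\mu_*\cO_\cW(L).$$
The divisor $-G$ is nef over $\cX$. By the relative Kawamata--Viehweg vanishing theorem, the higher direct images of $\cO_\cW(L)$ by $\mu$ and by $g\circ\mu$ are zero. Therefore $H^1(\cY,\cF)=0$.

Near $P$ we have $\cF=t^M\cJ$, where $\cJ$ is the multiplier ideal of $t^{1-\delta}\fq^c$. This ideal is trivial on a punctured neighborhood of $P$. Let $u$ be the monomial valuation at $P$ with $u(t)=k$ and $u(y_i-y_i(P))=1$. Since $u(\fq)\geq k$, every $h\in\cJ_P$ satisfies
$$u(h)>(1-\delta)k+ck-(n+k)=1 .$$
It follows that $\cJ\cO_{F,P}\subset\fm_{F,P}^2$.

Let $\cF'\supset\cF$ be the sheaf which equals $\cF$ outside $P$ and $t^M\cO_\cY$ near $P$. The coefficients of $B$ along the divisors which are not $g$-exceptional are non-negative. So a global section of $\cF'$ has no pole along a divisor of $\cX$. It is thus a regular function on $\cX$, and it lies in $\fa_M$. By the vanishing of $H^1(\cY,\cF)$, the map
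$$H^0(\cY,\cF')\longrightarrow t^M\cO_{\cY,P}/t^M\cJ_P$$
is surjective. Dividing by $t^M$ and restricting to $F$ gives the statement.
\end{proof}

The next lemma concerns arbitrary spaces of polynomials. Its proof uses the differentiation argument of Ein--K\"uchle--Lazarsfeld \cite{EKL}. Counting sections in this way goes back to Nakamaye \cite{Na}; see also \cite{AI}.

\begin{lem}\label{count}
Let $V$ be a vector space of polynomials of degree at most $d$ in $n$ variables, and let $k\geq1$. Assume that no $P\in\bA^n$ is an isolated point of the common zero set of $V(k,P)$. Then
$$\dim V\leq k\binom{d+n-1}{n-1}.$$
\end{lem}

\begin{proof}
Take a non-empty affine open set $U\subset\bA^n$ on which $\dim V(l,P)$ is constant for every $l$. The spaces $V(l,P)$ form a subbundle $\mathcal V_l$ of $V\otimes\cO_U$. A section of $V\otimes\cO_U$ is a function $\Phi(P,Q)$ on $U\times\bA^n$. It is a section of $\mathcal V_l$ if and only if it vanishes to order at least $l$ along the diagonal.

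Let $T\subset U\times\bA^n$ be the common zero set of the sections of $\mathcal V_k$. It contains the diagonal. If the diagonal were an irreducible component of $T$, a general $P$ would be an isolated zero of $V(k,P)$. Hence there is a component $Z$ of $T$ which strictly contains the diagonal. Note that $Z$ dominates both factors. Fix $P_0\in U$. As $\dim Z>n$, the fiber of $Z$ over $P_0$ contains a curve $\Gamma$ through $P_0$. Choose affine coordinates $y_1,\ldots,y_n$ centered at $P_0$ such that the $y_1$-axis lies in the tangent cone of $\Gamma$.

Let $\phi\in V(l,P_0)$ and let $\phi_l$ be its homogeneous part of degree $l$. We claim that $\phi_l$ has degree less than $k$ in $y_1$. This is clear for $l<k$, so assume $l\geq k$. Extend $\phi$ to a section $\Phi$ of $\mathcal V_l$. The derivatives of $\Phi$ of order at most $l-k$ with respect to $P$ are sections of $\mathcal V_k$, and hence vanish on $Z$. The second projection $Z\to\bA^n$ is generically smooth. So, at a general point of $Z$, the $P$-directions span the normal space of $Z$. It follows that $\Phi$ vanishes to order greater than $l-k$ along $Z$.

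Therefore all derivatives of $\phi$ of order at most $l-k$ vanish on $\Gamma$. Taking the parts of lowest degree, we see that the same derivatives of $\phi_l$ vanish on the $y_1$-axis. Thus every monomial of $\phi_l$ has degree greater than $l-k$ in $y_2,\ldots,y_n$, which proves the claim.

By the claim, $\bigoplus_lV(l,P_0)/V(l+1,P_0)$ embeds into the space of polynomials of degree less than $k$ in $y_1$ and of degree at most $d$ in the other variables. This gives the bound.
\end{proof}

\begin{prop}\label{key}
With the notation of \ref{setup},
$$\limsup_{m\to\infty}\frac{n!\,\dim V_m}{m^n}\leq\frac{n^2(n+1)}{q\,\ha\,\eta^{n-1}} .$$
\end{prop}

\begin{proof}
Put $\epsilon=n(n+1)/(q\ha)$ and $k=\lfloor\epsilon m\rfloor+1$. If some $P$ were an isolated zero of $V_m(k,P)$, Lemmas \ref{nadel} and \ref{jac} would give
$$q\ha\leq n(n+1)m/k<n(n+1)/\epsilon=q\ha ,$$
a contradiction. So Lemma \ref{count} applies to $V_m$. By (\ref{degree}),
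$$\dim V_m\leq(\epsilon m+1)\binom{\lfloor m/\eta\rfloor+n-1}{n-1}.$$
The upper limit is therefore at most $n\epsilon/\eta^{n-1}$.
\end{proof}

\section{A characterization of the singularities with comparable discrepancies}

\noindent
We first prove the two inequalities. The optimality of the exponents is shown in Example \ref{sharp}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be a prime divisor with center $x$. We keep the notation of the previous section.

For the upper bound of $\rho(x)$, identify $X$ with $X_0=\{t=0\}\subset\cX$ and put $\fc_m=\fa_mR$. This is a graded sequence of $\fm$-primary ideals. As $w(t)=1$, the sequence
$$0\longrightarrow S/\fa_m\stackrel{t}{\longrightarrow}S/\fa_{m+1}\longrightarrow R/\fc_{m+1}\longrightarrow0$$
is exact. Hence $\ell(R/\fc_{m+1})=\dim V_m$, and Proposition \ref{key} bounds $\vol(\fc_\bullet)$.

Suppose that $(X,\Delta,\fc_m^{s})$ is klt at $x$ for a rational number $s>0$. By inversion of adjunction (\cite[Theorem 5.50]{KM}, applied to general elements of $\fa_m$), the triple $(\cX,\Delta_\cX+X_0,\fa_m^{s})$ is plt near $(x,0)$. By (\ref{disc}), its log discrepancy at $F$ is at most $b-sm$. So $s<b/m$, and we obtain
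$$\lct(X,\Delta;\fc_m)\leq b/m .$$
Now Proposition \ref{known} (i), (ii) and Proposition \ref{key} give
$$\hvol(x;X,\Delta)\leq b^n\vol(\fc_\bullet)\leq n^2(n+1)\,\frac{b}{q\ha}\left(\frac b\eta\right)^{n-1}.$$
By (\ref{constants}), we have $b/q=na$ and $b/\eta=n^2/(n-1)$. Therefore
$$\theta(x)\leq n^2(n+1)\left(\frac{n}{n-1}\right)^{n-1}\frac a\ha\leq3n^2(n+1)\,\frac a\ha ,$$
which is the required bound.

For the lower bound, choose $f_1,\ldots,f_n\in\fm$ with $\ord_E(df_1\wedge\cdots\wedge df_n)=\hk_E$. They define a dominant morphism from a neighborhood of $x$ to $\bA^n$. The restriction of $\ord_E$ to $R'=\cO_{\bA^n,0}$ is $d\cdot\ord_{E'}$ for a positive integer $d$ and a prime divisor $E'$ over $\bA^n$. Let $a'$ be the log discrepancy of $\bA^n$ at $E'$. The ramification formula gives $\hk_E=d(a'-1)+d-1$, that is, $\ha=da'$. So the ideal $\fq_m=\{f\in R'\mid\ord_Ef\geq m\}$ has log canonical threshold at most $\ha/m$. By Proposition \ref{known} (iii),
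$$n!\,\ell(R'/\fq_m)\geq(nm/\ha)^n .$$
Since $R'/\fq_m$ embeds into $R/\{f\mid\ord_Ef\geq m\}$, we have $\vol(E)\geq(n/\ha)^n$. Hence $a^n\vol(E)\geq n^n\rho(x)^{-n}$. Taking the infimum over $E$, we obtain $\theta(x)\geq\rho(x)^{-n}$.
\end{proof}

Applying the theorem to a divisor which computes the minimal log discrepancy, we obtain the following:

\begin{cor}\label{computing}
If $E$ computes $\mld(x;X,\Delta)$, then
$$\hmld(x;X)\leq\ha(E)\leq3n^2(n+1)\,\frac{\mld(x;X,\Delta)}{\theta(x)} .$$
\end{cor}

Now we translate a lower bound for the volume into a condition on the arc space.

\begin{thm}\label{char}
Let $\mathcal C$ be a class of $n$-dimensional $\bQ$-Gorenstein klt singularities $(X,x)$. For each member, let $r$ and $I_r$ be as in \ref{nash}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\hvol(x;X)$ is bounded away from zero on $\mathcal C$;
\item[(ii)] $\rho(x)$ is bounded on $\mathcal C$;
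\item[(iii)] there is $c>0$ such that $(X,I_r^{c/r})$ is log canonical at $x$ for every member of $\mathcal C$;
\item[(iv)] there is $c>0$ such that, for every member of $\mathcal C$ and every $m\geq0$,
$$\codim\left(\cont^{\geq m}(I_r)\cap\pi^{-1}(x)\right)\geq(1+c)\,\frac mr .$$
\end{enumerate}
For a single singularity, {\rm(iii)} and {\rm(iv)} hold with $c=\theta(x)/(3n^2(n+1))$. Conversely, if they hold for some $c$, then $\theta(x)\geq(c/(1+c))^n$.
\end{thm}

\begin{proof}
Fix a singularity and $c>0$. Log canonicity at $x$ can be tested on the divisors with center $x$. By (\ref{diff}), the log discrepancy of $(X,I_r^{c/r})$ at such a divisor $E$ is
$$\ha(E)-\frac{1+c}{r}\ord_E(I_r)=(1+c)\,a(E)-c\,\ha(E).$$
The left hand side and \ref{nash} show that the conditions in (iii) and (iv) are equivalent. The right hand side shows that they are equivalent to $\rho(x)\leq1+1/c$. All the statements now follow from Theorem \ref{main}.
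\end{proof}

\begin{exmp}\label{sharp}
(i) Let $X=\bA^n/\mu_r$, where $\mu_r$ acts by scalars, and let $x$ be the vertex. Then $\theta(x)=1/r$ (\cite{LX}). The exceptional divisor of the blow-up of $x$ has $a(E)=n/r$ and $\ha(E)=n$. So $\rho(x)\geq\theta(x)^{-1}$, and the exponent in the upper bound is optimal. We do not know whether the factor $3n^2(n+1)$ can be replaced by $1$.

(ii) Let $X=\bA^n$, $x=0$ and $\Delta=(1-1/r)H$, where $H$ is the sum of the coordinate hyperplanes. As $(X,H)$ is log canonical, we have $a(E)\geq\ha(E)/r$ for every $E$. So $\rho(x)\leq r$. The blow-up of the origin gives $\theta(x)\leq r^{-n}$. Hence the lower bound in Theorem \ref{main} is an equality.
\end{exmp}

In (i) the Mather discrepancy of the divisor computing the minimal log discrepancy stays bounded while the volume tends to zero. The last example shows that this is not a general fact. It uses a group acting freely on a Calabi--Yau cone outside the vertex, in the spirit of the examples of Nakamura and Shibata \cite{NS}.

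\begin{exmp}\label{unbounded}
For $l\geq1$, let $\widetilde X\subset\bA^6$ be the hypersurface
$$x_0^3+x_1^3+x_2^3=u_1^{9l}+u_2^{9l}+u_3^{9l}.$$
Let $\mu_3$ act on $(x_0,x_1,x_2,u_1,u_2,u_3)$ with weights $(0,1,2,1,1,1)$. Put $X=\widetilde X/\mu_3$ and let $x$ be the image of the origin. We claim that $(X,x)$ is an isolated Gorenstein canonical singularity of dimension $5$, and that
$$\ha(E)\geq2l\qquad\mbox{for every $E$ computing }\mld(x;X).$$
Note that $X\subset\bA^6/\mu_3$ has embedding dimension bounded independently of $l$.

The variety $\widetilde X\setminus\{0\}$ is non-singular, and the action on it is free. The action preserves the generator
$$\omega=x_0^{-2}\,dx_1\wedge dx_2\wedge du_1\wedge du_2\wedge du_3$$
of the canonical sheaf. So $(X,x)$ is isolated and Gorenstein.

Let $E$ be a prime divisor with center $x$, and extend $\ord_E$ to a valuation $v$ on $\widetilde X$. Then $a(E)$ is the log discrepancy of $v$. There is $j\in\{0,1,2\}$ such that the value of every non-zero semi-invariant of weight $i$ lies in $ij/3+\bZ$. The surface $\{u_1=u_2=u_3=0\}$ in $\widetilde X$ is the cone over a non-singular cubic, which is log canonical. By inversion of adjunction, $(\widetilde X,\dv(u_1u_2u_3))$ is log canonical at the origin. Hence
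$$a(E)\geq v(u_1u_2u_3)\geq1,$$
so $X$ is canonical. Moreover, $a(E)\geq3$ if $j=0$.

Assume $j\neq0$. Then $v(x_0)$, $v(x_1)$, $v(x_2)$ are distinct, so the equation gives
$$3\min_iv(x_i)=v(u_1^{9l}+u_2^{9l}+u_3^{9l})\geq3l .$$
The sheaf $\wedge^5\Omega_{\widetilde X}$ is generated by the wedge products of the differentials of five coordinates. Each of them is the product of these five coordinates and a logarithmic form, and at least two of the five are among $x_0,x_1,x_2$. Therefore $\ha(E)\geq2l$.

It remains to find a divisor with $a(E)<3$. Give the coordinates the weights
$$\left(l,\ l+\tfrac13,\ l+\tfrac23,\ \tfrac13,\ \tfrac13,\ \tfrac13\right).$$
The initial form $x_0^3-u_1^{9l}-u_2^{9l}-u_3^{9l}$ of the equation is irreducible. So these weights define a divisorial valuation $v_0$ on $\widetilde X$, which takes integer values on $X$. The initial forms of $x_1,x_2,u_1,u_2,u_3$ are algebraically independent. By the formula for $\omega$, the log discrepancy of $v_0$ is
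$$v_0(x_1x_2u_1u_2u_3/x_0^2)=2 .$$
Thus $\mld(x;X)\leq2$. Every divisor computing it has $j\neq0$, and the claim follows.
\end{exmp}

\end{document}
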